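\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{fact}[subsection]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\begin{document}

\title[Dp-minimal expansions of the $p$-adics]{Dp-minimal expansions of the $p$-adics: a criterion and examples}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which expansions of a $p$-adic field by smooth functions on powers of the valuation ring are dp-minimal. They are exactly those defining no nonzero flat germ, and the others are not even strongly dependent. Next we apply this criterion to Borel series, which are rapidly convergent sums of meromorphic functions whose poles may accumulate at every $p$-adic integer. We prove that adding all Borel series at once preserves dp-minimality. The resulting structure properly expands the subanalytic one and defines explicit nowhere analytic functions. Finally we give examples showing that neither smoothness nor our convergence condition can be dropped.
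\end{abstract}

\maketitle

\section{introduction}

This paper asks how much can be added to the field of $p$-adic numbers without destroying dp-minimality. That notion, recalled in Definition~\ref{ict}, is due to Shelah~\cite{sh}, and Dolich, Goodrick and Lippel~\cite{dgl} proved that $Th(\QQ_p)$ has it. Johnson~\cite{johnson} has since classified the dp-minimal pure fields. As for expansions, Aschenbrenner, Dolich, Haskell, Macpherson and Starchenko~\cite{adhms} showed that theories which are P-minimal in the sense of~\cite{hm} are dp-minimal. By a theorem of van den Dries, Haskell and Macpherson~\cite{dhm} this applies to the subanalytic structure of~\cite{dd}, which is the largest dp-minimal expansion of $\QQ_p$ that we know of in the literature. Its analysis rests on Weierstrass division. In the opposite direction, Simon and Walsberg~\cite{sw} showed that a dp-minimal expansion of $\QQ_p$ defines only semialgebraic subsets of the line.

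We prove two theorems, both for any finite extension $K$ of $\QQ_p$. The first, Theorem~\ref{main}, settles the question for arbitrary families of smooth functions on powers of the valuation ring: the expansion is dp-minimal if and only if it defines no nonzero germ vanishing to infinite order. It is enough to test the germs obtained from the given functions by composition, division by a coordinate and the implicit function theorem. The second, Theorem~\ref{borel}, shows that the criterion is met by a large explicit family, the Borel series. These include all restricted analytic functions, and also nowhere analytic functions such as
\[ \sum_{j\geq 1}\frac{p^{j^2}}{(x-j)^2-p^{2j+1}}\qquad (x\in\ZZ_p). \]
All Borel series are added simultaneously, with no genericity or transcendence assumption.

The model for both results is the theorem of Rolin, Speissegger and Wilkie~\cite{rsw} that quasianalytic Denjoy--Carleman classes generate o-minimal structures, together with Miller's theorem~\cite{miller} that smooth germs in polynomially bounded o-minimal structures are quasianalytic. Our axioms for classes of germs come from~\cite{rsw}, and our monomialization argument adapts that of Bierstone and Milman~\cite{bm}. The proof in~\cite{rsw} handles complements by means of connectedness, which is unavailable here. We extend embeddings one element at a time instead; for a model theoretic treatment of the real case see Rambaud~\cite{rambaud}. The quasianalyticity of series with thin sets of poles goes back to Borel~\cite{borel} and is part of Fuglede's theory of finely holomorphic functions~\cite{fuglede}. For the corresponding $p$-adic theory in one variable see~\cite{escassut}. What we need beyond this is a version in several variables which survives composition and implicit definition.

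The paper is arranged as follows. Section~\ref{facts} collects definitions and background on smooth germs. In Section~\ref{monsec} we monomialize germs at infinitesimal points, and in Section~\ref{crit} we derive the criterion. Section~\ref{borsec} treats Borel series. The last section contains three examples, one separating our structure from the subanalytic one and two testing the hypotheses.

\section{basic facts on smooth germs}\label{facts}

Throughout, $K$ is a finite extension of $\QQ_p$ with valuation ring $\OO$, uniformizer $\pi$ and valuation $v$, where $v(\pi)=1$. The valuation of a tuple is the least valuation of its entries. Definable means definable with parameters, and semialgebraic means definable in the language of rings.

\begin{defi}\label{ict}
An \emph{ICT pattern of depth $\kappa$} consists of formulae $\phi_i(x,y_i)$ for $i<\kappa$, with $x$ a single variable, and tuples $a_{ij}$ for $j\in\omega$, such that for every $\eta:\kappa\to\omega$ the set
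\[ \{\phi_i(x,a_{i\eta(i)}):i<\kappa\}\cup\{\neg\phi_i(x,a_{ij}):i<\kappa,\ j\neq\eta(i)\} \]
is consistent. A structure is \emph{dp-minimal} if no model of its theory has a pattern of depth $2$, and \emph{strongly dependent} if none has a pattern of depth $\omega$. An expansion of $K$ is \emph{P-minimal} if in every model of its theory each definable subset of the field is semialgebraic.
\end{defi}

\begin{fact}\label{pmin} A P-minimal expansion of $K$ is dp-minimal.
\end{fact}

\begin{proof} By compactness all instances of a formula $\phi(x,y)$ are equivalent to instances of a single ring formula. So an ICT pattern yields one in the pure field. The pure field is dp-minimal, by~\cite{dgl} for $\QQ_p$ and by~\cite[Section 7.2]{adhms} in general.
\end{proof}

\begin{defi}
A function $f$ on a product of balls in $K^n$ is \emph{smooth} if it is continuous and all its iterated partial difference quotients extend continuously. Here a partial difference quotient is a function
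\[ \frac{f(x_1,\dots,x_i,\dots,x_n)-f(x_1,\dots,x_i',\dots,x_n)}{x_i-x_i'} \]
of $n+1$ variables. If $\F$ is a family of smooth functions $\OO^n\to K$, with $n$ varying, then $K_\F$ is the field $K$ expanded by the members of $\F$, each extended by zero.
\end{defi}

This is the usual notion of $C^\infty$ in ultrametric analysis. Smooth functions are closed under the ring operations and composition, and satisfy Taylor's formula and the implicit function theorem; see~\cite{bgn,gl1,gl2}. All germs will be germs at the origin, and $\widehat G$ denotes the Taylor series of a smooth germ $G$. An arbitrary germ $G$ is \emph{flat} if $|G(x)|=O(|x|^N)$ for every $N$. A smooth germ is flat exactly when $\widehat G=0$.

\begin{defi}
A \emph{class} $\C$ consists of $K$-algebras $\C_n$ of smooth germs in $n$ variables, containing the coordinate functions, such that:
\begin{enumerate}
\item[(C1)] If $G\in\C_n$ and $H_1,\dots,H_n\in\C_m$ vanish at $0$, then $G(H_1,\dots,H_n)\in\C_m$.
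\item[(C2)] If $G\in\C_n$ vanishes on $X_n=0$, then $G/X_n\in\C_n$.
\item[(C3)] If $G\in\C_{n+1}$, $G(0)=0$ and $\partial_TG(0)\neq0$, where $T$ is the last variable, then the smooth germ $\theta$ with $\theta(0)=0$ and $G(X,\theta(X))=0$ is in $\C_n$.
\end{enumerate}
The class is \emph{quasianalytic} if $0$ is its only flat germ. We write $\C(\F)$ for the least class containing the germs $f(a+X)$ for $f\in\F$ and $a$ in the domain of $f$.
\end{defi}

\begin{fact}\label{easy} Let $\C$ be a class.
\begin{enumerate}
\item $\C$ is closed under partial derivatives. If $G(0)\neq0$ then $G$ is a unit, and $G/G(0)$ is an $N$-th power for every $N\geq1$.
\item If $\C$ is quasianalytic and a monomial divides $\widehat G$, then it divides $G$ in $\C$.
\item Every germ in $\C(\F)$ has a representative definable in $K_\F$.
\end{enumerate}
\end{fact}

\begin{proof} Derivatives are obtained from (C1) and (C2), and inverses and roots from (C3). For (2), if $X_n$ divides $\widehat G$ then the restriction of $G$ to $X_n=0$ is flat, hence zero, and (C2) applies. Now iterate. For (3), the smooth germs with a definable representative form a class.
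\end{proof}

\section{monomialization at infinitesimal points}\label{monsec}

Here we show that the germs of a quasianalytic class become monomials in suitable coordinates at any infinitesimal point. Until the end of Proposition~\ref{forward} we fix $\F$ such that $\C=\C(\F)$ is quasianalytic, and a monster model $M\succ K_\F$.

Let $V$ be the ring of elements of $M$ bounded in absolute value by an element of $K$. Its maximal ideal $\mu$ consists of the infinitesimals, and $V=K\oplus\mu$ by local compactness. Let $w$ be the valuation with ring $V$. Its residue field is $K$. By Fact~\ref{easy}(3), each $G\in\C_n$ induces a function $\mu^n\to G(0)+\mu$, and identities between germs hold for these functions.

\begin{defi}
A subfield $F$ with $K\subseteq F\subseteq M$ is \emph{closed} if $G(b)\in F$ for all $G\in\C_n$ and $b\in(F\cap\mu)^n$, and every element of $M$ with a positive power in $F$ lies in $F$.
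\end{defi}

\begin{fact}\label{closed} Let $F$ be closed. For each $N\geq 1$, every element of $F$ has the form $cy^N$ with $c\in K^\times$ and $y\in F$. In particular $w(F^\times)$ is divisible. Moreover $F$ is an elementary subfield of $M$ in the language of rings.
\end{fact}

\begin{proof} The first claim holds since $K^\times/(K^\times)^N$ is finite. By (C3), $F$ is Henselian for $w$. A finite extension of $F$ inside $M$ has the same residue field and value group as $F$, so it is trivial because the residue characteristic is zero. Thus $F$ is relatively algebraically closed in $M$ and contains $K$. By~\cite{pr}, such a subfield is $p$-adically closed of the same $p$-rank as $M$, and an extension of $p$-adically closed fields of the same $p$-rank is elementary.
\end{proof}

\begin{defi}
A \emph{parametrization} of $b\in\mu^n$ is a pair $(\psi,z)$ with $z\in(\mu\setminus\{0\})^m$ for some $m\leq n$, $\psi\in(\C_m)^n$, $\psi(0)=0$ and $\psi(z)=b$. It has \emph{length} $m$, and it is \emph{in $F$} if $z\in F^m$. A germ is \emph{normal} if it is zero or a monomial times a unit.
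\end{defi}

Parametrizations can be composed, and we often keep the same name for a germ after composing it with $\psi$.

\begin{lem}\label{toric} Let $b\in(\mu\setminus\{0\})^n$, and let finitely many $\gamma\in\ZZ^n$ with $b^\gamma\in V$ be given. There is a parametrization $(\chi,z)$ of $b$ such that each $\chi_i$ is a nonzero normal germ of a rational function, each $\chi^\gamma$ is a normal germ in $\C$, and each $z_j$ has the form $b^\delta$ or $b^\delta-c$ with $\delta\in\ZZ^n$ and $c\in K^\times$.
\end{lem}

\begin{proof} We use the following classical fact~\cite{elliott}. Given finitely many nonnegative elements of a finitely generated ordered Abelian group, there is a basis of positive elements in which they all have nonnegative coordinates. Apply it to the $w(b_i)$ and $w(b^\gamma)$ in the group generated by the $w(b_i)$. Lift the basis to $\delta_1,\dots,\delta_r\in\ZZ^n$, and let $\delta_{r+1},\dots,\delta_n$ be a basis of the kernel of $\delta\mapsto w(b^\delta)$. Put $z_j=b^{\delta_j}$ for $j\leq r$. For $j>r$ write $b^{\delta_j}=c_j+z_j$ with $c_j\in K^\times$ and $z_j\in\mu$. Each $b_i$ and each $b^\gamma$ is then
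\[ \prod_{j\leq r}z_j^{k_j}\prod_{j>r}(c_j+z_j)^{k_j} \]
with $k_1,\dots,k_r\geq0$. These expressions define $\chi$, once we omit those $z_j$ that are zero.
\end{proof}

So, given finitely many nonzero normal germs, we can arrange that $G$ divides $G'$ whenever $w(G(b))\leq w(G'(b))$. The quotient vanishes at $0$ exactly when the inequality is strict.

\begin{prop}\label{mono} Let $F$ be closed, $b\in(F\cap\mu)^n$ and $G_1,\dots,G_s\in\C_n$. There is a parametrization $(\psi,z)$ of $b$ in $F$ such that every $G_i\circ\psi$ is normal.
\end{prop}

We prove this by induction on $n$, together with the next lemma. Note that the element $t$ in the lemma need not lie in $F$.

\begin{lem}\label{tsch} Assume Proposition~\ref{mono} for tuples of length at most $n$. Let $F$ be closed, $b\in(F\cap\mu)^n$, $t\in\mu$, and $G\in\C_{n+1}$ with $G(0,T)\neq0$. There are a parametrization $(\psi,z)$ of $b$ in $F$, an element $t'\in\mu$, an integer $d\geq0$, germs $\theta(X),\rho(X),\nu(X),g_i(X)$ and a unit $U(X,T)$ in $\C$ such that:
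\begin{enumerate}
\item $\theta(0)=0$, $\rho(z)\nu(z)\neq0$ and $t=\theta(z)+\rho(z)t'$;
\item $G(\psi,\theta+\rho T)=\nu\cdot\bigl(UT^d+\sum_{i<d}g_iT^i\bigr)$;
\item either $t'=0$, or $g_i(z)(t')^{i-d}\in\mu$ for all $i<d$.
\end{enumerate}
\end{lem}

\begin{proof} We may drop the zero coordinates of $b$. We use induction on the order $e$ of $G(0,T)$, which is finite by quasianalyticity. If $e=0$, take $d=0$. Otherwise apply (C3) to $\partial_T^{e-1}G$ to get $\theta_1$, and replace $G$ by $G(X,\theta_1+T)$ and $t$ by $t-\theta_1(b)$. Then by (C2)
\[ G=UT^e+\sum_{i\leq e-2}g_i(X)T^i, \]
with $U$ a unit and $g_i(0)=0$. If (3) holds for $t$ and $e$, we are done.

Suppose it does not. Make the $g_i$ normal, and then substitute $c_jX_j^{e!}$ for $X_j$, using Fact~\ref{closed}. Each nonzero $g_i$ is now a unit times the $(e-i)$-th power of a monomial. By Lemma~\ref{toric} we may assume that one of these monomials has become a germ $\rho$ dividing all the others. Let $z$ be the current parameter tuple. We have $\rho(0)=0$, $\rho(z)\neq0$ and $g_i=\rho^{e-i}\tilde g_i$, where some $\tilde g_i$ is a unit. The failure of (3) gives $w(t)\geq w(\rho(z))$. So $t=\rho(z)(a+t_1)$ with $a\in K$ and $t_1\in\mu$. Now $G(X,\rho\cdot(a+T))=\rho^eG_1$, where
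\[ G_1(0,T)=U(0)(a+T)^e+\sum_{i\leq e-2}\tilde g_i(0)(a+T)^i. \]
If this polynomial were $U(0)T^e$, the coefficient of $T^{e-1}$ would force $a=0$, and then all $\tilde g_i(0)$ would vanish. Hence its order is less than $e$. Apply the inductive hypothesis to $G_1$, $z$ and $t_1$, and compose.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mono}] The case $n=0$ is trivial. Consider $(b,t)\in(F\cap\mu)^{n+1}$. By induction we may assume that it has no parametrization in $F$ of length at most $n$. Let $G$ be the product of the nonzero $G_i$. Then $\widehat G\neq0$, so after a linear change of coordinates $G(0,T)\neq0$. Apply Lemma~\ref{tsch}. We have $t'\in F$, and $t'\neq0$ by our assumption. By induction we may make $\nu$ and the $g_i$ normal. By (3) and Lemma~\ref{toric}, applied to $(z,t')$, we may then turn each $g_iT^{i-d}$ into a germ vanishing at $0$. Now $G$ is nonzero and normal by (2). The Taylor series of each factor of $G$ is therefore a monomial times a unit, and the factor is normal by Fact~\ref{easy}(2).
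\end{proof}

\section{a criterion for dp-minimality}\label{crit}

Our aim is now to show that the type of an element over a closed subfield is determined by its type in the language of rings. Say that a field embedding $\sigma$ over $K$, with values in $M$, \emph{respects $\C$ on $F$} if $\sigma(G(b))=G(\sigma b)$ for all $G\in\C_n$ and $b\in(F\cap\mu)^n$. For closed $F$ this makes sense: $\sigma|_F$ preserves the valuation ring, which is existentially and universally definable in the field, and hence preserves $\mu$.

\begin{prop}\label{ext} Let $F$ be a small closed subfield and $x\in M$. Let $\sigma$ be an automorphism of the field $M$ over $K$ which respects $\C$ on $F$. There are a small closed subfield $F_1\supseteq F\cup\{x\}$ and an embedding $\sigma_1:F_1\to M$ which respects $\C$ on $F_1$ and agrees with $\sigma$ on $F\cup\{x\}$.
\end{prop}

Assume $x\notin F$. We define a group $H\subseteq M^\times$ and a set $S\subseteq\mu$, distinguishing two cases.

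\smallskip
Case I: $w(x-c)\in w(F^\times)$ for all $c\in F$. Put $H=F^\times$. Let $S$ consist of $F\cap\mu$ and all infinitesimals $(x-c)/r$ with $c\in F$ and $r\in F^\times$.

\smallskip
Case II: Otherwise. Translating $x$, assume $w(x)\notin w(F^\times)$. Let $H$ consist of the elements with a positive power in $F^\times x^\ZZ$, and put $S=(H\cap\mu)\cup\{0\}$.

\smallskip
In both cases $H$ is closed under taking roots in $M$, and its elements of value $0$ lie in $F$. Hence $H\cap\mu\subseteq S$ and $H\cap V\subseteq K+S$.

\begin{lem}\label{prep} For $e\in S^n$ and $G\in\C_n$ there are $h\in H\cup\{0\}$, a tuple $e'$ from $S$ and a unit $U$ in $\C$ with
\[ G(e)=h\,U(e')\quad\text{and}\quad G(\sigma e)=\sigma(h)\,U(\sigma e'). \]
\end{lem}

\begin{proof} Every equation used below is an identity of germs, a rational relation over $K$, or a relation $G'(b)=b'$ with $b$ and $b'$ in $F$. All three kinds persist when $\sigma$ is applied to the elements involved. So the computation which proves the first equality also proves the second. We may assume that some entry of $e$ is outside $F$.

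\smallskip
Case I. Of any two elements of $S\setminus F$, one is obtained from the other by an affine map with coefficients in $F\cap V=K+(F\cap\mu)$. So we may assume that $e=(y,t)$, with $y$ from $F\cap\mu$ and $t\in S\setminus F$. The Taylor coefficients $p_i(Y)$ of $G$ with respect to $T$ are in $\C$. For some $N$, the series $\widehat p_0,\dots,\widehat p_N$ generate the ideal of all $\widehat p_i$. Parametrize $y$ in $F$ so that $p_0,\dots,p_N$ become normal and linearly ordered by divisibility. If they all become zero, then $G$ becomes flat, hence zero, and we take $h=0$. Otherwise Fact~\ref{easy}(2) shows that $G$ becomes a monomial in the new parameters times a germ $G_1$ with $G_1(0,T)\neq0$. The value of the monomial is in $F^\times$, so we may assume $G=G_1$.

Apply Lemma~\ref{tsch}. Then $t'\in S\setminus F$. By the case hypothesis $t'=r(1+t'')$ with $r\in F\cap\mu$ and $t''\in S$. The elements $\varepsilon_i=g_i(z)r^{i-d}$ lie in $F\cap\mu$, and
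\[ G(e)=\nu(z)r^d\Bigl(U\bigl(z,r(1+t'')\bigr)(1+t'')^d+\sum_{i<d}\varepsilon_i(1+t'')^i\Bigr). \]
The last factor is a unit of $\C$ evaluated at $(z,r,\varepsilon,t'')$, as required.

\smallskip
Case II. Choose $N_0$ such that the $N_0$-th power of each nonzero $e_j$ is in $F^\times x^\ZZ$, and choose $\xi$ with $\xi^{N_0}\in K^\times x$. Each nonzero $e_j$ lies in $F^\times\xi^\ZZ$, and no nonzero multiple of $w(\xi)$ lies in $w(F^\times)$. By Fact~\ref{closed}, each $e_j\notin F$ is an element of $K$ times a positive power of an infinitesimal $r\xi$ or $r/\xi$, with $r\in F^\times$. Among these infinitesimals, take one of least value of each kind that occurs. The others of that kind are its multiples by elements of $F\cap V$. We are thus reduced to $e=(y,u)$ or $e=(y,u,u')$, where $y$ is from $F\cap\mu$, $u\in H\setminus F$ and $uu'\in F^\times$. In the second situation we multiply $u'$ by a constant and lengthen $y$ so that $uu'=y_1^2$.

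Consider first $e=(y,u,u')$. Write $\widehat G=\sum g_{kl}(Y)T^k(T')^l$, and for $i\in\ZZ$ put
\[ g_i=\sum_{k-l=i}g_{kl}Y_1^{2\min(k,l)}\in K[[Y]],\qquad
T_i=\begin{cases}T^i& i\geq0,\\ (T')^{-i}& i<0.\end{cases} \]
After any substitution satisfying $TT'=Y_1^2$, the series $\widehat G$ becomes $\sum_i g_iT_i$. Let $J$ be the ideal generated by the $g_i$. Choose $N$ such that
\begin{equation}\label{noeth}
g_i\in(g_0,\dots,g_N)\quad\text{and}\quad g_{-i}\in(g_0,\dots,g_{-N})\qquad\text{for all }i\geq0.
\end{equation}

The $g_i$ need not be Taylor series of germs in $\C$, so we approximate them. For $\lambda\in K^\times$ the germ $G(Y,\lambda Y_1,\lambda^{-1}Y_1)$ has Taylor series $\sum_i\lambda^iY_1^{|i|}g_i$. Take $6N+1$ distinct values of $\lambda$ and invert a Vandermonde matrix. For each $|i|\leq N$ this gives a germ in $\C$ whose Taylor series is congruent to $Y_1^{|i|}g_i$ modulo $Y_1^{3N+1}J$. Dividing by $Y_1^{|i|}$, we obtain $p_i$ in $\C$ with
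\begin{equation}\label{approx}
\widehat p_i-g_i\in Y_1^{2N+1}J\qquad(|i|\leq N).
\end{equation}
By Nakayama's lemma the $\widehat p_i$ generate $J$.

Take a parametrization $(\psi,b)$ of $y$ in $F$ which makes $Y_1$ and the $p_i$ normal. Then apply Lemma~\ref{toric} to $(b,u)$, obtaining a tuple $z$ with variables $Z$. The entries of $z$ are in $S$, by their form and because elements of $H$ of value $0$ lie in $F$. We can arrange that $T'=Y_1^2/T$ becomes a germ in $\C$ vanishing at $0$, and that the germs $\tau_i=p_iT_i$, for $|i|\leq N$, become normal and linearly ordered by divisibility. From now on we compute in $K[[Z]]$, with maximal ideal $\mm$, identifying germs with their Taylor series.

If all $p_i$ have become zero, so have $J$ and $G$, and we take $h=0$. Otherwise the nonzero elements $\tau_i(z)\in F^\times u^i$ have distinct values. Let $\tau$ be the $\tau_i$ of least value, so that the other $\tau_i$ lie in $\mm\tau$. For $|i|\leq N$, the germ $T_i$ divides $Y_1^{2N}=(TT')^N$. Hence $Y_1^{2N+1}p_i\in\mm\tau$, and so $Y_1^{2N+1}J\subseteq\mm\tau$. By~\eqref{approx},
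\[ g_iT_i\equiv\tau_i \pmod{\mm\tau}\qquad(|i|\leq N). \]
By~\eqref{noeth}, each $g_iT_i$ with $|i|>N$ is a combination of these terms with coefficients in $\mm$, so it lies in $\mm\tau$. Since ideals of $K[[Z]]$ are closed, $G\equiv\tau$ modulo $\mm\tau$. As $\tau$ is normal, Fact~\ref{easy}(2) gives $G=\tau U$ with $U$ a unit of $\C$. Take $e'=z$ and $h=\tau(z)$, which is the product of some $p_i(y)\in F^\times$ with a power of $u$ or $u'$.

If $e=(y,u)$, write $\widehat G=\sum_{i\geq0}g_iT^i$. Now each $g_i$ is itself the Taylor series of a germ $p_i$ in $\C$. The same argument applies, with no $T'$ and no error term in~\eqref{approx}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ext}] Let $P\subseteq M\times M$ consist of the pairs
\[ \bigl(hG(e),\ \sigma(h)G(\sigma e)\bigr)\qquad(h\in H,\ e\in S^n,\ G\in\C_n). \]
It is closed under products. It is closed under sums because, given $h_1,h_2\in H$, one of $h_1/h_2$ and $h_2/h_1$ is in $K+S$. By Lemma~\ref{prep}, each nonzero element of $P$ can be written with $G$ a unit, and so is invertible in $P$. Thus $P$ is a field, and is the graph of an embedding $\sigma_1$ of a small subfield $F_1$. It contains $(y,\sigma y)$ for $y\in H\cup S$. The field generated by $H\cup S$ contains $F$ and $x$; in Case I this holds because $x=r(1+t)$ for some $r\in F$ and $t\in S$.

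If a nonzero $y=hU(e)\in F_1$ is infinitesimal, with $U$ a unit, then $h\in S$. So $(y,\sigma_1y)=(G(h,e),G(\sigma h,\sigma e))$ for a germ $G$ vanishing at $0$. By (C1), $F_1$ is closed under $\C$ and $\sigma_1$ respects $\C$. Finally suppose $y^N=hU(e)$. Write $U=U(0)U_1^N$. Then $y/U_1(e)$ is a root of $U(0)h$, so it lies in $H$, and $y\in F_1$.
\end{proof}

\begin{prop}\label{forward} If $\C(\F)$ is quasianalytic then $K_\F$ is P-minimal.
\end{prop}

\begin{proof} Let $\mathcal I$ be the set of embeddings $\sigma:F\to M$ over $K$, with $F$ small and closed, which respect $\C$. For such $\sigma$ the field $\sigma F$ is $p$-adically closed of the same $p$-rank as $K$, so it is an elementary subfield of $M$. Hence it is closed, $\sigma^{-1}\in\mathcal I$, and $\sigma$ extends to an automorphism of the field $M$. By Proposition~\ref{ext}, $\mathcal I$ is a back-and-forth system.

A point in the domain of $f\in\F$, as interpreted in $M$, is $a+\varepsilon$ with $a\in\OO^n$ and $\varepsilon\in\mu^n$. The value of $f$ there is that of the germ $f(a+X)$ at $\varepsilon$. So closed subfields are substructures, and the members of $\mathcal I$ are partial isomorphisms. They are therefore elementary.

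Let $F$ be small and closed, and let $x,x'$ have the same type over $F$ in the language of rings. Apply Proposition~\ref{ext} to a field automorphism over $F$ sending $x$ to $x'$. It shows that $x$ and $x'$ have the same type over $F$ in the full language. By compactness every $F$-definable subset of $M$ is semialgebraic. Since every small set lies in a small closed subfield, we are done.
\end{proof}

For the converse no smoothness is needed. The pattern below is an instance of the theorem of Dolich and Goodrick~\cite{dg} that $(\ZZ,+,<)$ has no proper strong expansion.

\begin{prop}\label{flat} Suppose an expansion of $K$ defines a nonzero flat germ. Then it defines an infinite subset of $\NN$, in the value group, with unbounded gaps, and it is not strongly dependent.
\end{prop}

\begin{proof} Let $g$ be the germ. For large $k$ let $\varphi(k)$ be the least value of $v(g(x))$ on $\pi^k\OO^n$. This function is definable, finite and nondecreasing, and $\varphi(k)/k\to\infty$. So its positive values, together with $0$, form an infinite definable set $A$ with unbounded gaps.

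For $\gamma\geq0$ let $\lambda(\gamma)$ be the largest element of $A$ not exceeding $\gamma$. For nonzero integral $x$ put $\gamma_1(x)=v(x)$ and $\gamma_{i+1}(x)=\gamma_i(x)-\lambda(\gamma_i(x))$. Let $\phi_i(x,y)$ say that $\lambda(\gamma_i(x))=v(y)$. Given $n$, choose $n$-element sets $A_n,\dots,A_1\subseteq A$ in this order, so that the gap following each element of $A_i$ exceeds $\sum_{l>i}\max A_l$. If $a_i\in A_i$ and $v(x)=a_1+\dots+a_n$, then $\lambda(\gamma_i(x))=a_i$ for all $i\leq n$. By compactness the $\phi_i$ give an ICT pattern of depth $\omega$.
\end{proof}

Putting the two directions together gives the criterion.

\begin{thm}\label{main} For any family $\F$ of smooth functions $\OO^n\to K$ the following are equivalent.
\begin{enumerate}
\item $K_\F$ is dp-minimal.
\item $K_\F$ is strongly dependent.
\item $K_\F$ is P-minimal.
\item Every subset of the value group definable in $K_\F$ is definable in $(\ZZ,+,<)$.
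\item $K_\F$ defines no nonzero flat germ.
\item $\C(\F)$ is quasianalytic.
\end{enumerate}
\end{thm}

\begin{proof} $(6)\Rightarrow(3)$ is Proposition~\ref{forward}, $(3)\Rightarrow(1)$ is Fact~\ref{pmin}, and $(1)\Rightarrow(2)$ is trivial. $(3)\Rightarrow(4)$ holds by~\cite[Theorem 6]{cluckers}. Each of (2) and (4) implies (5) by Proposition~\ref{flat}, since Presburger subsets of $\NN$ are eventually periodic. Finally $(5)\Rightarrow(6)$ follows from Fact~\ref{easy}(3).
\end{proof}

\section{dp-minimality of borel series}\label{borsec}

We now verify condition (6) for a family that goes well beyond the analytic functions. Write $\OO\langle X\rangle$ for the ring of power series over $\OO$ whose coefficients tend to $0$.

\begin{defi}\label{bseries}
A \emph{Borel series} is a function on $\OO^n$ given by a finite or infinite sum
\[ f=\sum_j c_j\frac{P_j}{Q_j}, \]
where $c_j\in K^\times$, $P_j,Q_j\in\OO\langle X\rangle$, and $Q_j$ has no zero in $\OO^n$. If the sum is infinite, we require that $v(c_j)\to\infty$ and that the real series
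\[ \sum_{v(c_j)>0}\frac{v(Q_j(x))}{v(c_j)} \]
converge uniformly for $x\in\OO^n$. A \emph{Borel germ} is the germ of $f(\pi^{-r}X)$ for some Borel series $f$ and some $r\geq0$.
\end{defi}

The condition implies that $\max_x v(Q_j(x))/v(c_j)\to0$, so the sum defining $f$ converges uniformly. Borel series are closed under $K$-linear combinations, multiplication by polynomials, and substitution of polynomials over $\OO$. They are also closed under partial difference quotients, since the difference quotient of $P/Q$ is $P^*/(Q(x)Q(x'))$ with $P^*$ again an integral restricted series. Hence they are smooth, and their Taylor coefficients may be computed term by term.

Let $\D_n$ consist of the germs $c+y_1(X)$, where $c\in K$ and $y=(y_1,\dots,y_N)$ is the smooth solution with $y(0)=0$ of a system
\[ \Psi(X,y)=0. \]
Here $\Psi$ is an $N$-tuple of Borel germs with $\Psi(0)=0$ and $\partial_Y\Psi(0)$ invertible.

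\begin{lem}\label{isclass} $\D$ is a class containing all Borel germs.
\end{lem}

\begin{proof} A Borel germ $G$ is obtained from the equation $Y=G(X)-G(0)$. For sums, products and compositions, join the given systems and add polynomial equations. The resulting Jacobian is block triangular with invertible blocks. For (C3), let $y_1(X,T)$ be the given germ. Treat $T$ as an unknown and add the equation $Y_1=0$. The new Jacobian is invertible because $\partial_Ty_1(0)\neq0$.

For (C2), let $y^0(X)=y(X_1,\dots,X_{n-1},0)$, which solves the system with $X_n$ set to $0$. Let $z=(y-y^0)/X_n$. Subtracting the two systems and dividing by $X_n$ gives
\[ A(X,y,y^0)\,z+B(X,y,y^0)=0. \]
The entries of $A$ and $B$ are difference quotients of $\Psi$, hence Borel germs, and $A(0)=\partial_Y\Psi(0)$. So $(y,y^0,z-z(0))$ solves a system of the required kind. If $c+y_1$ vanishes on $X_n=0$, then its quotient by $X_n$ is $z_1$.
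\end{proof}

The analytic input is a Schwarz lemma for a disc with holes. Its constant does not depend on the number of holes. We extend $v$ to $\CC_p$.

\begin{lem}\label{holes} Let $\Omega_0$ be the closed unit disc over $\CC_p$. For $1\leq j\leq m$ let
\[ \Omega_j=\{t\in\Omega_{j-1}:v(q_j(t))\leq\gamma_j\}, \]
where $\gamma_j$ is a positive rational and $q_j$ is analytic on the affinoid $\Omega_{j-1}$ with $v(q_j)\geq0$. Suppose $\OO\subseteq\Omega_m$ and $\sum_j v(q_j(t))/\gamma_j\leq1/2$ for all $t\in\OO$. If $g$ is analytic on $\Omega_m$, $v(g)\geq0$, and $g$ vanishes to order at least $L\geq 1$ at $0$, then $v(g(x))\geq L/4$ for all $x\in\pi\OO$.
\end{lem}

\begin{proof} Analytic functions on an affinoid subset of the disc are uniform limits of rational functions with no poles on it~\cite[Chapter 2]{fvdp}. Approximating the $q_j$ and $g/t^L$, we may assume that the $q_j$ and $g$ are nonzero rational functions. A close approximation to $q_j$ changes neither $\Omega_j$ nor $v(q_j)$ on $\Omega_j$.

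We work on the Berkovich projective line, with lengths measured by $v$, and use the following facts from~\cite{br}. For a piecewise affine function $h$, let $\Sigma h(\zeta)$ be the sum of its outgoing slopes at $\zeta$. For a nonzero rational function $q$, the function $v(q)$ has slope sum $0$ at every nonclassical point. It is harmonic away from the zeros and poles of $q$, and superharmonic away from the poles. If $h$ is continuous, piecewise affine on a finite subtree of finite length, and constant on the branches leaving that subtree, then the Poincar\'e--Lelong formula and the symmetry of the Laplacian give
\begin{equation}\label{green}
\sum_{a\in\mathbb P^1(\CC_p)}\ord_a(g)\,h(a)=-\sum_\zeta v(g)(\zeta)\,\Sigma h(\zeta).
\end{equation}

On the closed unit disc put $\Phi=\sum_j\max(v(q_j),0)/\gamma_j$. The set $\{\Phi\leq1\}$ lies in $\Omega_m$, and there $\Phi=\sum_jv(q_j)/\gamma_j$. Put
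\[ h=\max\bigl(0,\ \min(v(t),1)-\Phi\bigr), \]
extended by $0$ outside the disc. This is a function of the kind allowed in~\eqref{green}. Let $W=\{h>0\}$, an open set whose closure lies in $\Omega_m$, and let $\zeta_1$ be the Gauss point of the disc $\{v(t)\geq1\}$.

At a point of $W$ the slope sum of $h$ equals that of $\min(v(t),1)$. This is $-1$ at $\zeta_1$ and $0$ elsewhere. Outside $W$ the function $h$ takes its minimum value, so $\Sigma h\geq0$, and $\Sigma h=0$ off the closure of $W$. As $v(g)\geq0$ on $\Omega_m$, the right side of~\eqref{green} is at most $v(g)(\zeta_1)$ if $\zeta_1\in W$, and at most $0$ otherwise. Since $g$ has no poles in $W$, the left side is at least $Lh(0)\geq L/2$. Hence $v(g)(\zeta_1)\geq L/2$.

Now let $x\in\pi\OO$. The function $v(g)+\frac L2\Phi$ is superharmonic on the open set $\{v(t-x)>1,\ \Phi<1\}$. The boundary of this set lies in $\{\zeta_1\}\cup\{\Phi=1\}$, where the function is at least $L/2$. By the minimum principle $v(g(x))\geq\frac L2(1-\Phi(x))\geq L/4$.
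\end{proof}

\begin{prop}\label{dqa} $\D$ is quasianalytic.
\end{prop}

\begin{proof} Let $g=y_1$ be flat, where $y$ solves a system as above. We first normalize the system. Multiplying by a constant matrix, write it as $Y=E(X,Y)$ with $E(0)=0$ and $\partial_YE(0)=0$. Taking difference quotients,
\[ E=\sum_iX_iE_i+\sum_{k,l}Y_kY_lE_{kl} \]
for tuples of Borel germs $E_i$ and $E_{kl}$. Rescale $X$ by $\pi^{2r}$ and $Y$ by $\pi^r$. The equation becomes
\[ Y=\pi^r\Bigl(\sum_iX_iE_i(\pi^{2r}X,\pi^rY)+\sum_{k,l}Y_kY_lE_{kl}(\pi^{2r}X,\pi^rY)\Bigr). \]
For large $r$ the right side is a tuple of Borel series. By uniform convergence we can set aside finitely many terms, independently of $r$, so that the remaining terms have $v(c_j)>0$ and together contribute at most $1/6$ to the real series of Definition~\ref{bseries}. For $r$ large enough, each term set aside lies in $\pi\OO\langle X,Y\rangle$ and can be written with denominator $1$. After reordering, and padding with zero numerators if necessary, the system reads
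\begin{equation}\label{system}
Y=\sum_{j\geq1}R_j(X,Y),\qquad R_j=c_j\frac{P_j}{Q_j}.
\end{equation}
Here the $P_j\in\OO\langle X,Y\rangle^N$ have no constant term and no term linear in $Y$ alone. The numbers $\gamma_j=v(c_j)/3$ are positive, nondecreasing and unbounded, and
\begin{equation}\label{thin}
\sum_jv(Q_j(z))/\gamma_j\leq1/2\qquad\text{for all }z\in\OO^{n+N}.
\end{equation}
At points $z,z'$ of the unit polydisc over $\CC_p$ where $v(Q_j)\leq\gamma_j$ we have
\begin{equation}\label{lip}
v(R_j(z))\geq2\gamma_j,\qquad v(R_j(z)-R_j(z'))\geq\gamma_j+v(z-z').
\end{equation}
In particular, for each $x\in\OO^n$ the right side of~\eqref{system} is a contraction of $\OO^N$. Its fixed point $y(x)$ represents our germ.

Fix $\xi\in\OO^n$. We construct affinoids $\Omega_m$ as in Lemma~\ref{holes}, and analytic maps $u_m$ from $\Omega_m$ to the unit polydisc, such that
\[ u_m(t)=\sum_{j\leq m}R_j(t\xi,u_m(t)),\qquad v\bigl(Q_j(t\xi,u_m(t))\bigr)\leq\gamma_j\quad(j\leq m). \]
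Start with $u_0=0$. Given $u_{m-1}$, put $q_m(t)=Q_m(t\xi,u_{m-1}(t))$, which defines $\Omega_m$. For $t\in\Omega_m$ consider the ball of those $Y$ with $v(Y-u_{m-1}(t))\geq2\gamma_m$. Since $2\gamma_m>\gamma_j$ for $j\leq m$, each $v(Q_j(t\xi,Y))$ with $j\leq m$ is constant on this ball and at most $\gamma_j$. By~\eqref{lip}, the map $\sum_{j\leq m}R_j(t\xi,Y)$ is a contraction of the ball. Its iterates starting from $u_{m-1}$ are analytic on $\Omega_m$ and converge uniformly. Let $u_m$ be their limit.

By construction $v(Q_j(t\xi,u_m(t)))=v(q_j(t))$ on $\Omega_m$ for all $j\leq m$. If $t\in\OO$, then induction and~\eqref{thin} show that $t\in\Omega_m$ and $u_m(t)\in\OO^N$. Applying~\eqref{thin} at $(t\xi,u_m(t))$ now verifies the hypothesis of Lemma~\ref{holes}. Also $u_m(t)\to y(t\xi)$ for $t\in\OO$, by uniqueness of the fixed point.

We have $u_m(0)=0$. Because of the form of the $P_j$, each Taylor coefficient of $u_m$ at $0$ is a fixed polynomial in finitely many Taylor coefficients of $\sum_{j\leq m}R_j$. So it converges to the corresponding coefficient of $y(t\xi)$. Fix $L$, let $g_m$ be the first component of $u_m$, and let $s_m$ be its Taylor polynomial of degree less than $L$. Since $g$ is flat, $s_m\to0$. For large $m$, Lemma~\ref{holes} therefore applies to $g_m-s_m$. Letting $m\to\infty$ we get $v(g(t\xi))\geq L/4$ for all $t\in\pi\OO$. As $L$ and $\xi$ were arbitrary, $g$ vanishes on $\pi\OO^n$.
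\end{proof}

Let $\F$ be the family of all Borel series. Their translates are Borel series, so $\C(\F)\subseteq\D$ by Lemma~\ref{isclass}. Proposition~\ref{dqa} and Theorem~\ref{main} now give:

\begin{thm}\label{borel} The expansion of $K$ by all Borel series, in all numbers of variables, is P-minimal and dp-minimal.
\end{thm}

\section{three examples}

In this section $K=\QQ_p$. Every restricted analytic function is a Borel series with one term, so the structure of Theorem~\ref{borel} expands the subanalytic structure. The first example shows that the expansion is proper.

\begin{example}
Let
\[ f(x)=\sum_{j\geq1}\frac{p^{j^2}}{(x-j)^2-p^{2j+1}}. \]
The $j$-th denominator has valuation $\min(2v(x-j),2j+1)$. For any $x\in\ZZ_p$ and $r\geq1$, at most $2^lp^{-r}+1$ integers $j$ with $2^l\leq j<2^{l+1}$ satisfy $v(x-j)\geq r$. Summing over $r\leq2^{l+1}$, the valuations of the denominators in this block add up to $O(2^l)$, uniformly in $x$. Since $j^2\geq4^l$ in the block, $f$ is a Borel series.

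Consider the Taylor coefficient of $f$ of order $2j$ at the point $j$. The $j$-th term contributes an element of valuation $j^2-(2j+1)(j+1)=-j^2-3j-1$. For $i\neq j$, both poles $\alpha$ of the $i$-th term satisfy $v(j-\alpha)\leq\log_p\max(i,j)$. So that term contributes an element of valuation at least
\[ i^2-(2j+2)\log_p\max(i,j), \]
which is at least $-O(j\log j)$ uniformly in $i$. For large $j$ the coefficient thus has valuation $-j^2-3j-1$. If $f$ were given by a convergent power series on some ball, its Taylor coefficients of order $k$ would have valuation at least $-O(k)$, uniformly on that ball. But every ball in $\ZZ_p$ contains arbitrarily large integers. Hence $f$ is nowhere analytic. Subanalytic functions are piecewise analytic~\cite{cluckers2}, so no restriction of $f$ to a ball is subanalytic.
\end{example}

The next example shows that the convergence condition in Definition~\ref{bseries} cannot be weakened to a bound $O(1/j)$ on the terms of the real series.

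\begin{example}\label{theta}
Put $a_j=p^{2j+1}$ and
\[ g(x)=\prod_{j\geq0}\frac{x^2}{x^2-a_j}\qquad(x\in\ZZ_p). \]
Expanding the partial products in partial fractions and passing to the limit gives
\[ g(x)=1+\sum_{j\geq0}\frac{c_j}{x^2-a_j},\qquad c_j=a_j\prod_{i\neq j}\frac{a_j}{a_j-a_i},\qquad v(c_j)=j^2+3j+1. \]
The $j$-th denominator has valuation at most $2j+1$, so the terms of the real series are $O(1/j)$. This suffices for smoothness, by the argument following Definition~\ref{bseries}. However, if $v(x)=k$ then
\[ v(g(x))=\sum_{j<k}(2k-2j-1)=k^2. \]
So $g$ is flat at $0$, and $(\QQ_p,g)$ defines multiplication on the value group. In particular it has the independence property. By contrast, Theorem~\ref{borel} covers every series $\sum_j c_j/(x^2-a_j)$ with $v(c_j)>0$ and $\sum_j j/v(c_j)<\infty$, for instance those with $v(c_j)\geq j^2(\log j)^{1+\varepsilon}$ for large $j$.
\end{example}

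Lastly, smoothness in Theorem~\ref{main} cannot be replaced by any finite order of differentiability.

\begin{example}
Fix $r\geq1$, and define $g$ on $\ZZ_p$ by $g(x)=p^{(r+1)v(x)}$ and $g(0)=0$. It is locally constant away from $0$. By induction on $k\leq r$, its divided difference at $x_0,\dots,x_k$ has absolute value at most $\max_i|x_i|^{r+1-k}$, so $g$ is $C^r$. It is definable from the cross-section $k\mapsto p^k$. By the Ax--Kochen theorem for $\QQ_p$ with its cross-section~\cite{ak}, the value group carries only its Presburger structure. So $(\QQ_p,g)$ satisfies condition (4) of Theorem~\ref{main}, and by Proposition~\ref{flat} also condition (5). But put $b_i=p^{(r+1)i}$. For $i<j$ and $x=b_i+b_j$ we have $g(x)=b_i$ and $g(x-g(x))=b_j$. By compactness the formulae $g(x)=y$ and $g(x-g(x))=y$ give an ICT pattern of depth $2$.
\end{example}

Theorem~\ref{main} is an exact criterion, whereas the condition in Definition~\ref{bseries} is only sufficient, and Example~\ref{theta} leaves a logarithmic gap. We do not know whether $\QQ_p$ remains dp-minimal after adding all series $\sum_jc_j/(x^2-p^{2j+1})$ with $v(c_j)/j^2\to\infty$.

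\end{document}
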